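\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Ex}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ic}{\eta^{\mathrm{ic}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bF}{\overline{F}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{The Critical Randomly-Driven Front at All Shape Exponents}
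\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A front on $\Z$ advances by one site for each random walker that it absorbs. At the critical density one, Dembo and Tsai found its scaling limit when the initial particle counts fluctuate like $x^\gamma$ with $\gamma>\frac13$. We treat the whole range $\gamma\in[0,1)$. Every scaling limit of the hitting times solves one explicit integral equation, which combines the initial fluctuation with the averaged noise of the walks. Both contribute at $\gamma=\frac13$, and below this value the noise takes over. In particular, for every stationary initial condition with fluctuations $o(x^{1/3})$, including one particle per site, the front is almost surely asymptotic to $\frac13(4\pi t)^{3/4}$. The results hold for a class of mass-conserving rules, and prove the conjecture of Dembo and Tsai on the front that pushes excess particles. For i.i.d.\ initial conditions, a finite variance replaces their exponential moment. The proof rests on a martingale identity for the first moment of the boundary layer.
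\end{abstract}

\maketitle

\section{Introduction}

The supercooled Stefan problem
\[
\partial_t u=\tfrac12\partial_\xi^2u\ \text{ for }\xi>r(t),\qquad
u(t,r(t))=0,\qquad r'(t)=\tfrac12\partial_\xi u(t,r(t)),
\]
describes an aggregate $[0,r(t)]$ that grows by exactly the mass diffusing into it. A constant initial density $\rho<1$ makes $r(t)$ proportional to $\sqrt t$. At $\rho=1$ there is no solution, and the motion of a microscopic model is decided by fluctuations. These have two sources, the initial positions of the particles and their later motion. Dembo and Tsai \cite{DT} analyzed the case in which the first source dominates. This article treats the two together.

We first define the particle system. Place $\ic(x)$ particles at each $x\in\Z_{>0}$. We always assume that there are infinitely many particles and that $\ic$ grows at most polynomially. Particle $i$ carries a rate-one simple symmetric random walk $Z_i$, its \textbf{free walk}, started from its initial site. The increments of these walks are independent of each other and of $\ic$.

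\begin{definition}\label{def:front}
Initially $R(0)=0$ and all particles are active. An active particle makes the same jumps as its free walk. In a \textbf{step} of $R$ from $x-1$ to $x$, one active particle at $x$ is absorbed, and all other active particles at $x$ are pushed to $x+1$. A step occurs whenever an active particle attempts to jump onto $R$, and this particle is the one absorbed. After a step that pushed at least one particle, $R$ may take another step at the same instant, absorbing one of the particles just pushed, and so on. No other steps occur. The decisions may follow any rule adapted to a filtration in which the $Z_i$ are independent random walks. We call $R$ a \textbf{conservative front}.
\end{definition}

Taking every optional step gives the \textbf{frictionless} front of \cite{DT}. Taking none gives the \textbf{pushing} front, denoted $\widehat R$ there. The system is constructed one step at a time, and $R(t)=\infty$ is allowed. For $x\in\Z_{\ge0}$, define the hitting time and the initial deficit by
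\[
T(x):=\inf\{t:R(t)>x\},\qquad F(x):=\sum_{0<y\le x}(1-\ic(y)).
\]
We set $T(-1):=0$, and $F(x):=0$ for $x<0$.

The main theorem of \cite{DT} concerns initial conditions $\ic_n$ whose deficits $F_n$ satisfy
\begin{equation}\label{eq:DT}
\Pr\big(|F_n(x)-F_n(y)|\ge r|x-y|^\gamma\big)\le C_*e^{-r^{a_*}},\qquad
n^{-\gamma}F_n(\lfloor n\,\cdot\rfloor)\Rightarrow\cF .
\end{equation}
Here $a_*>0$, the bound holds for all $n$, $r>0$ and $x\ne y$, and the convergence is locally uniform with a continuous limit. The number $\gamma\in[0,1)$ is the \textbf{shape exponent}. For $\gamma>\frac13$ and the frictionless front, it is shown there that $n^{-1-\gamma}T(\lfloor n\xi\rfloor)\Rightarrow2\int_0^\xi[\cF]_+$. Two conjectures are made: that the exponent and the limit change for $\gamma\le\frac13$ \cite[Remark~1.9]{DT}, and that for i.i.d.\ initial conditions the pushing front has the same limit as the frictionless one \cite[Conjecture~1.6]{DT}.

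Later work has gone in other directions. Blore, Flynn and Hambly \cite{BFH1} obtained the same critical limit for Brownian particles started from a Poisson process, which is again a case of $\gamma=\frac12$. They also proved a central limit theorem at subcritical density \cite{BFH2}. Blore and Hambly \cite{BH} derived power laws for the deterministic Stefan problem. If the excess particles are discarded instead of pushed, one obtains multiparticle DLA \cite{KS,Sly}. That model does not conserve mass, and its critical limit, found by Elboim, Nam and Sly \cite{ENS}, is a different one. We know of no earlier limit theorem for $\gamma\le\frac13$ or for the pushing front.

Our assumption on the initial condition keeps only the second half of \eqref{eq:DT}, and it allows limits with jumps.

\begin{definition}\label{def:ic}
Initial conditions $\ic_n$ have \textbf{amplitude} $h_n$ and \textbf{profile} $\cF$ if $\cF_n:=h_n^{-1}F_n(\lfloor n\,\cdot\rfloor)\Rightarrow\cF$ in the Skorokhod $J_1$-topology on $[0,\infty)$, and $\Pr(\ic_n(x)\le x^2\ \forall x\ge n)\to1$.
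\end{definition}

By Markov's inequality, the last condition holds whenever $\sup_{n,x}\Ex\ic_n(x)<\infty$. With $\cN$ a standard Gaussian variable, set
\[
\Psi(f,t):=\Ex\big[f+(t/\pi)^{1/4}\cN\big]_+,\qquad f\in\R,\ t\ge0 .
\]

\begin{theorem}\label{thm:main}
Let $\ic_n$ have amplitude $h_n$ and profile $\cF$. Suppose that $h_n\le n^{1-a}$ for some $a>0$ and all large $n$, and that $n/h_n^3\to\theta\in[0,\infty)$. For any conservative fronts, let $\cT_n(\xi):=(nh_n)^{-1}T(\lfloor n\xi\rfloor)$. Then $(\cF_n,\cT_n)$ is tight. For every limit point $(\cF,\cT)$, almost surely $\cT$ is continuous and
\begin{equation}\label{eq:ode}
\cT(\xi)=2\int_0^\xi\Psi\big(\cF(\zeta),\theta\,\cT(\zeta)\big)\,d\zeta,\qquad \xi\ge0 .
\end{equation}
If \eqref{eq:ode} almost surely has only one solution $\cT$, then $\cT_n\Rightarrow\cT$ locally uniformly. This is so in each of the following cases.
\begin{enumerate}[label=(\alph*)]
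\item $\theta=0$, where $\cT(\xi)=2\int_0^\xi[\cF]_+$.
\item Almost surely, $\cF(\xi)\ge0$ and $\int_0^\xi\cF>0$ for all sufficiently small $\xi>0$.
\item $\cF$ has stationary increments, is self-similar of index $\frac13$, and is almost surely not identically zero.
\end{enumerate}
\end{theorem}

Case (a) contains the main theorem of \cite{DT} and extends it to every conservative front. Cases (b) and (c) concern $\gamma=\frac13$. If all $\ic_n$ equal one stationary configuration and $h_n=n^{1/3}$, the first two properties in (c) are automatic. Case (a) also settles the conjecture on the pushing front, without the exponential moment assumed in \cite{DT}.

\begin{corollary}\label{cor:iid}
Let $\{\ic(x)\}$ be i.i.d.\ with mean $1$ and variance $\sigma^2\in(0,\infty)$. Let $B$ be a standard Brownian motion, and $\mathcal R(t):=\inf\{\xi:2\sigma\int_0^\xi[B]_+>t\}$. For every conservative front and every $t_0<\infty$, we have $s^{-2/3}R(s\,\cdot)\Rightarrow\mathcal R$ as $s\to\infty$, in the $M_1$-topology on $[0,t_0]$.
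\end{corollary}

Fluctuations smaller than $n^{1/3}$ fall under Theorem~\ref{thm:main} with $h_n=n^{1/3}$ and $\cF=0$. Since $\Psi(0,t)=(2\pi)^{-1/2}(t/\pi)^{1/4}$, the solutions of \eqref{eq:ode} are then
\begin{equation}\label{eq:delay}
\cT(\xi)=\big([\xi-\xi_0]_+/c_*\big)^{4/3},\qquad \xi_0\in[0,\infty],\qquad c_*:=\tfrac13(4\pi)^{3/4}.
\end{equation}
The next two theorems address which of these is selected.

\begin{theorem}\label{thm:small}
Suppose that $F(x)=o(x^{1/3})$ almost surely, and let $R$ be a conservative front.
\begin{enumerate}[label=(\alph*)]
\item Almost surely, $t^{-3/4}R(t)$ tends either to $c_*$ or to $\infty$ as $t\to\infty$. The first alternative has positive probability.
\item If $\ic$ is stationary, or if $\inf_xF(x)>-\infty$ almost surely, then
\[
\lim_{t\to\infty}t^{-3/4}R(t)=\tfrac13(4\pi)^{3/4}\qquad\text{almost surely.}
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:array}
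Assume \eqref{eq:DT} with $\gamma\in(0,\frac13)$. For any conservative fronts, the pairs
\[
\big(n^{-\gamma}F_n(\lfloor n\,\cdot\rfloor),\ n^{-4/3}T(\lfloor n\,\cdot\rfloor)\big)
\]
are tight, and each limit point $(\cF,\cT)$ satisfies \eqref{eq:delay} with $\xi_0\le\inf\{\xi:\cF(\xi)>0\}$. If this infimum is almost surely zero, then $n^{-1}R(n^{4/3}t)\to c_*t^{3/4}$ locally uniformly, in probability.
\end{theorem}

For $\gamma=0$, condition \eqref{eq:DT} forces $\ic_n=1$ on each $[1,Kn]$ with probability tending to one. The configuration $\ic\equiv1$ is covered by Theorem~\ref{thm:small}(b).

The uniqueness requirement in Theorem~\ref{thm:main} is necessary. Also, the additional hypotheses in Theorem~\ref{thm:small}(b) and in the last sentence of Theorem~\ref{thm:array} cannot be omitted.

\begin{proposition}\label{prop:sharp}
\begin{enumerate}[label=(\alph*)]
\item[]
\item Let $f$ be continuous with $f(0)=0$, and suppose that \eqref{eq:ode} has more than one solution for $\cF=f$ and $\theta=1$. Then there are deterministic initial conditions of amplitude $n^{1/3}$ and profile $f$ for which $\cT_n$ does not converge in law.
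\item If $F(x)=-\lfloor x^\gamma\rfloor$ with $\gamma\in(0,\frac13)$, the frictionless front explodes with positive probability.
\end{enumerate}
\end{proposition}

\begin{example}
For $F(x)=\lfloor\alpha x^{1/3}\rfloor$ with $\alpha\in(0,1]$, Theorem~\ref{thm:main}(b) gives $x^{-4/3}T(x)\to\kappa$ in probability, where $\kappa$ is the positive root of $\frac23\kappa=\Psi(\alpha,\kappa)$. As $\kappa>c_*^{-4/3}$, the condition $o(x^{1/3})$ in Theorem~\ref{thm:small} cannot be relaxed to $O(x^{1/3})$.
\end{example}

\begin{example}
Let $\{\ic(x)\}$ be i.i.d.\ with mean $1$ and $\Pr(\ic(1)>k)\sim ck^{-\alpha}$, where $\alpha\in(1,2)$. Theorem~\ref{thm:main}(a) applies with $h_n=n^{1/\alpha}$ and $\cF$ an $\alpha$-stable L\'evy process. The front grows with exponent $\alpha/(1+\alpha)$.
\end{example}

\subsection{A heuristic for Theorem~\ref{thm:main}}
Let absorbed particles continue along their free walks. Those ahead of the front form a boundary layer, whose mass is about $1/(2v)$ at speed $v$. Conservation of mass equates this with $F$ plus the net current of free particles across the current position of the front. This matching, and the observation that the current becomes relevant at $\gamma=\frac13$, are due to \cite[Sections~1.1 and~2]{DT}.

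At time $t$ the current is nearly Gaussian with variance $\sqrt{t/\pi}$, and it decorrelates over a distance $\sqrt t$; see \cite{DGL,Sep,Kum}. The layer is much thinner than $\sqrt t$, so the matching holds locally, with the current treated as a constant. The distance traveled is much larger than $\sqrt t$, so the front samples many nearly independent values of the current. It crosses almost instantly the regions where the total deficit is negative. The mean time spent per site is therefore $2\Psi(F(x),T(x))$, which is \eqref{eq:ode}.

The proof in \cite{DT} encloses the front between barriers that are nearly linear on the scale of the layer. We instead derive the matching from an identity along the actual trajectory of the front. A related use of It\^o's formula, with exponential test functions and for the deterministic problem, appears in \cite{BH}.

\section{Overview of the Proof}\label{sect:overview}

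All our limit theorems come from one estimate at a fixed scale. Call a deterministic initial condition \textbf{$(n,h)$-regular} if $|F|\le h$ on $[0,3n]$ and $\ic(x)\le x^2$ for $x>3n$.

\begin{proposition}\label{prop:key}
Fix $a\in(0,\frac23]$ and let $b:=a/30$. Let $F^-(x)$ and $F^+(x)$ be the minimum and the maximum of $F(y)$ over $|y-x|\le n^{1-b}$. Suppose that $n\ge n_0(a)$, that $n^{1/3}\le h\le n^{1-a}$, and that $\ic$ is $(n,h)$-regular. For any conservative front, with probability at least $1-n^{-2}$, all integers $-1\le x_1<x_2\le n$ satisfy
\begin{equation}\label{eq:key}
2\sum_{x_1<x\le x_2}\Psi(F^-(x),T(x))-n^{1-b}h\le T(x_2)-T(x_1)\le2\sum_{x_1<x\le x_2}\Psi(F^+(x),T(x))+n^{1-b}h .
\end{equation}
\end{proposition}

Through Section~\ref{sect:layer} we work under these assumptions, with $n$ large, and write
\[
\lambda:=(\log n)^2,\qquad t_*:=\lambda^3nh,\qquad t_1:=n^{a/2}h^2,\qquad \ell:=\lceil\lambda^2h\rceil,\qquad w:=\lceil\lambda^5h\rceil .
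\]
Constants $C$ depend only on $a$, and $X\lesssim X'$ means $X\le\lambda^CX'$. An event holds \textbf{with overwhelming probability} (w.o.p.) if its complement has probability $O(n^{-k})$ for every $k$, uniformly in $h$, $\ic$ and the rule. This property survives polynomially many intersections.

To remove the effect of the empty half-line, we add one \textbf{phantom} particle at each site $x\le0$. Phantoms perform free walks and do not affect the front. Let $\eta(t,x)$ count all free walks at $x$ at time $t$, including phantoms, and define the \textbf{deficit field}
\[
D(t,x):=F(x)+\sum_i\big(\ind_{\{Z_i(0)\le x\}}-\ind_{\{Z_i(t)\le x\}}\big).
\]
Then $D(t,x)-D(t,x-1)=1-\eta(t,x)$. Let $W$ be a random walk from $0$ and $p_t(x):=\Pr(W_t=x)$. We split $D$ into a deterministic part and a \textbf{noise term}:
\[
\bF(t,x):=\sum_yp_t(x-y)F(y\wedge3n),\qquad Y:=D-\bF .
\]

\begin{proposition}\label{prop:noise}
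Fix $f:\{0,\dots,n\}\to\R$. W.o.p., simultaneously for all non-decreasing $\tau:\{0,\dots,n\}\to[0,t_*]$ and all intervals $I\subset\{0,\dots,n\}$,
\[
\Big|\sum_{x\in I}\Big(\big[f(x)+Y(\tau(x),x)\big]_+-\Psi(f(x),\tau(x))\Big)\Big|\lesssim nh^{9/10}.
\]
\end{proposition}

\begin{proposition}\label{prop:layer}
W.o.p., $T(n)\le t_*$ and
\[
\max_{0\le y\le n}\Big|T(y)-2\sum_{x=0}^y\big[D(T(x),x)\big]_+\Big|\lesssim n^{1-a/8}h .
\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Since $\sqrt{t_*}\lesssim n^{1-a/2}$, the tail bound \eqref{eq:rw} below gives $F^-(x)-1\le\bF(t,x)\le F^+(x)+1$ for $t\le t_*$ and $0\le x\le n$. Insert this into Proposition~\ref{prop:layer}, and apply Proposition~\ref{prop:noise} with $f=F^\pm$ and $\tau=T$. As $h^{-1/10}\le n^{-1/30}\le n^{-a/20}$, the total error is $\lesssim n^{1-a/20}h$. For large $n$ it is therefore at most $n^{1-b}h$.
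\end{proof}

We next relate $D$ to the front. A real particle becomes \textbf{marked} when it is first absorbed or pushed, and phantoms are marked from the start. Let $\cM_x$ be the set of marked particles just after the step onto $x$, with $\cM_0$ the set of phantoms. Exactly $x$ particles have then been absorbed. Let $A(x)$ be the number of active particles in $\cM_x$, and set
\[
G(t,x):=\#\{i\in\cM_x:Z_i(t)>x\}.
\]
An unmarked particle coincides with its free walk and lies to the right of the front. So for $T(x-1)\le t<T(x)$, every particle with $Z_i(t)\le x$ belongs to $\cM_x$. Counting these particles gives
\begin{equation}\label{eq:mass}
D(t,x)=G(t,x)-A(x),\qquad T(x-1)\le t<T(x).
\end{equation}
At $t=T(x)$ the only possible exception is the particle that triggers the next step. Thus
\begin{equation}\label{eq:mass2}
g_x-A(x)-d_x\in\{0,1\},\qquad\text{where } g_x:=G(T(x),x),\quad d_x:=D(T(x),x).
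\end{equation}
We also record that a particle marked in the step onto $x$ has $Z_i(T(x-1))\le x$.

Proposition~\ref{prop:layer} will follow from two facts. A martingale identity shows that $2\sum_{x\le y}g_x$ is close to $T(y)$. Moreover, $g_x$ and $A(x)$ are seldom both large, so that $g_x\approx[d_x]_+$ by \eqref{eq:mass2}.

\subsection*{Outline of the rest of this article}
Section~\ref{sect:basic} collects estimates on the free walks and a comparison principle. Sections~\ref{sect:noise} and~\ref{sect:layer} prove Propositions~\ref{prop:noise} and~\ref{prop:layer}. Theorem~\ref{thm:main} and Corollary~\ref{cor:iid} are proved in Section~\ref{sect:main}, Theorems~\ref{thm:small} and~\ref{thm:array} in Section~\ref{sect:small}, and Proposition~\ref{prop:sharp} in the Appendix.

\section{Basic Tools}\label{sect:basic}

The kernel $p_t$ is symmetric and unimodal, and
\begin{equation}\label{eq:rw}
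p_t(0)\le\frac{C}{\sqrt{t+1}},\qquad \Pr\Big(\max_{s\le t}|W_s|\ge k\Big)\le Ce^{-k/\sqrt{t+1}} .
\end{equation}
We use Bernstein's inequality in the following form \cite[Theorem~2.10]{BLM}. If $X_i$ are independent and $\sum_i\Ex|X_i|^k\le\frac{k!}2vc^{k-2}$ for all integers $k\ge2$, then
\begin{equation}\label{eq:bern}
\Pr\Big(\Big|\sum_i(X_i-\Ex X_i)\Big|>\sqrt{2v\lambda}+c\lambda\Big)\le2e^{-\lambda}.
\end{equation}

Let $\mathcal B:=[0,t_*]\times([-2n,2n]\cap\Z)$. By \eqref{eq:rw} and regularity, the expected number of particles that start outside $[-3n,3n]$ and visit $[-2n-1,2n+1]$ by time $t_*+1$ is $O(n^{-k})$ for every $k$. Hence, in proving statements about the free walks in $\mathcal B$, we may replace $\ic$ by $1$ beyond $3n$. We do so in Lemma~\ref{lem:free} and in Section~\ref{sect:noise}.

After this replacement $|F|\le h$ everywhere, and $\Ex\eta(t,x)-1=\bF(t,x-1)-\bF(t,x)$. Also $\Ex D=\bF$, since both equal $F$ at time $0$ and have time derivative $\frac12(\Ex\eta(t,x)-\Ex\eta(t,x+1))$. For any summable unimodal $\psi\ge0$, summation by parts gives
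\begin{equation}\label{eq:sbp}
\Big|\sum_x\big(\Ex\eta(t,x)-1\big)\psi(x)\Big|\le2h\max\psi .
\end{equation}
Using this at time $0$, with $\psi=p_t(x-\cdot)$, we get
\begin{equation}\label{eq:grad}
|\bF(t,x)-\bF(t,x-1)|=|\Ex\eta(t,x)-1|\le\frac{Ch}{\sqrt{t+1}} .
\end{equation}
For $t\ge t_1$ the right side is at most $Cn^{-a/4}$. The same bound then holds for $|\partial_t\bF|$, because $\bF$ solves the discrete heat equation.

\begin{lemma}\label{lem:free}
W.o.p., the following hold for all $(s,x),(t,y)\in\mathcal B$ with $s\le t$.
\begin{enumerate}[label=(\alph*)]
\item $|Y(t,y)-Y(s,x)|\le C\sqrt\lambda\,\big(h+|x-y|+\sqrt{t-s}\big)^{1/2}$. In particular, $|D|\le C\lambda^{5/4}h$ on $\mathcal B$.
\item $\eta(t,x)\le C\big(\lambda+h/\sqrt{t+1}\big)$.
\item If $s\ge t_1$, then $\big|\int_s^t(\eta(r,x)-1)\,dr\big|\le Cn^{-a/4}(t-s)+C\lambda(1+t-s)^{3/4}$.
\item Every free walk that visits $[-2n,2n]$ by time $t_*$ satisfies $|Z_i(t)-Z_i(s)|\le C\lambda\sqrt{1+t-s}$.
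\item If $s,t$ are integers, $\ell^2\le t-s\le2\ell^2$ and $|x|\le n$, then at least $\ell/C$ particles satisfy $Z_i(s)\le x$ and $Z_i(t)>x+\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number of particles crossing a given bond during a time interval of length $1/n$ is a sum of independent indicators, with mean at most $(1+2h)/n\le1$. By \eqref{eq:bern} it is w.o.p.\ at most $C\lambda$. In such an interval $\bF$ changes by at most $1$. It therefore suffices to prove (a) and (b) for fixed times in $n^{-1}\Z$.

(a) Up to a constant, $Y(t,y)-Y(s,x)$ is the sum of the independent variables $\ind_{\{Z_i(s)\le x\}}-\ind_{\{Z_i(t)\le y\}}$. Such a variable vanishes unless $Z_i(s)$ and $Z_i(t)$ lie on different sides of the bond $(x,x+1)$, or $Z_i(t)\in(x\wedge y,x\vee y]$. By \eqref{eq:sbp}, the expected numbers of these particles are at most $\Ex|W_{t-s}|+2h$ and $|x-y|+2h$. Now apply \eqref{eq:bern}. The bound on $D$ follows from $Y(0,x)=0$ and $\sqrt{t_*}\le\lambda^{3/2}h^2$.

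(b) This follows from \eqref{eq:grad} and \eqref{eq:bern}.

(c) By (b), we may take $s<t$ to be integers. Put $u:=t-s$, and let $L_i$ be the time spent by $Z_i$ at $x$ during $[s,t]$. The Markov property gives $\Ex L_i^k\le k!\,c^{k-1}\Ex L_i$, with $c:=\int_0^up_r(0)\,dr\le C\sqrt u$. By \eqref{eq:grad}, $|\sum_i\Ex L_i-u|\le Cn^{-a/4}u$. So \eqref{eq:bern} applies with $v=Cu^{3/2}$.

(d) W.o.p.\ only the $O(n)$ particles starting in $[-3n,3n]$ are concerned. Apply \eqref{eq:rw} to each of them, on each time interval with integer endpoints.

(e) At time $s$, the expected number of particles in $(x-\ell,x]$ is at least $\ell-2h\ge\ell/2$. Each is beyond $x+\ell$ at time $t$ with conditional probability at least $\Pr(W_{t-s}\ge2\ell)\ge1/C$. Apply \eqref{eq:bern} once more.
\end{proof}

The next lemma, used in Section~\ref{sect:small}, adapts the upper bound in \cite[Proposition~2.1]{DT} to conservative fronts. For a non-decreasing, right-continuous $Q:[0,\infty)\to\Z_{\ge0}\cup\{\infty\}$, let $N^Q(t)$ be the number of real particles with $Z_i(s)\le Q(s)$ for some $s\le t$.

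\begin{lemma}\label{lem:compare}
If $N^Q\le Q$, then every conservative front satisfies $R\le Q$. The frictionless front satisfies $N^R\le R$.
\end{lemma}

\begin{proof}
We show by induction that $Q(T(x-1))\ge x$, which is clear for $x=0$. Suppose it holds up to $x$. A particle marked in the step onto $z\le x$ has $Z_i(T(z-1))\le z\le Q(T(z-1))$. So $N^Q(T(x))$ counts every real particle in $\cM_x$. The particle absorbed in the step onto $x+1$ either belongs to $\cM_x$ or has $Z_i(T(x))=x\le Q(T(x))$. Hence $Q(T(x))\ge N^Q(T(x))\ge x+1$.

Every particle counted by $N^R(t)$ is marked by time $t$. For the frictionless front with $R(t)<\infty$, all marked real particles have been absorbed, and there are $R(t)$ of them.
\end{proof}

\section{Averaging the Noise Term: Proof of Proposition~\ref{prop:noise}}\label{sect:noise}

Fix $t\le t_*$ and an interval $I\subset\{0,\dots,n\}$, and let $\Sigma:=\sum_{x\in I}[f(x)+Y(t,x)]_+$.

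\medskip\noindent\textbf{Step 1: the mean.}
We use the $L^1$ Berry--Esseen bound \cite[Section~4.1]{CGS}. If $X=\sum_iX_i$ is a sum of independent centered variables, with variance $\sigma^2>0$, and $\varphi$ is $1$-Lipschitz, then
\[
|\Ex\varphi(X)-\Ex\varphi(\sigma\cN)|\le C\sigma^{-2}\sum_i\Ex|X_i|^3 .
\]
For $X=Y(t,x)$ the summands are bounded by $1$, so the right side is at most $C$. The variance is $\sigma^2=\sum_y\eta(0,y)\psi(x-y)$, where $\psi(k):=\Pr(W_t\le k)\Pr(W_t>k)$ is unimodal. If $W'$ is an independent copy of $W$, then
\[
\sum_k\psi(k)=\Ex[W'_t-W_t]_+=\tfrac12\Ex|W_{2t}|=\sqrt{t/\pi}+O(1).
\]
By \eqref{eq:sbp}, $|\sigma^2-\sqrt{t/\pi}|\le Ch$, and hence $|\sigma-(t/\pi)^{1/4}|\le C\sqrt h$. Therefore
\begin{equation}\label{eq:mean}
\Big|\Ex\Sigma-\sum_{x\in I}\Psi(f(x),t)\Big|\le Cn\sqrt h .
\end{equation}

\medskip\noindent\textbf{Step 2: concentration.}
Let $r:=\lceil\lambda\sqrt{t_*+1}\rceil$. Define $\Sigma'$ like $\Sigma$, but with each displacement $Z_i(t)-Z_i(0)$ clipped to $[-r,r]$ in the definition of $D$. Clipping matters only for particles that visit $[0,n]$ and are displaced by more than $r$. By \eqref{eq:rw}, their expected number is $O(n^{-k})$ for every $k$. Thus $\Sigma'=\Sigma$ w.o.p., and $\Ex|\Sigma'-\Sigma|\le1$.

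The variable $\Sigma'$ depends only on the particles starting in $[-r,n+r+1]$, of which there are at most $2n$. Moving one particle by $k$ sites changes $D(t,\cdot)$ by one at $k$ sites, so each particle can change $\Sigma'$ by at most $2r$. The bounded differences inequality \cite[Theorem~6.2]{BLM} gives
\[
\Pr(|\Sigma'-\Ex\Sigma'|>u)\le2e^{-u^2/(4nr^2)} .
\]
Taking $u=r\sqrt{n\lambda}\lesssim n\sqrt h$ and using \eqref{eq:mean}, we find that w.o.p.
\begin{equation}\label{eq:fixed}
\Big|\Sigma-\sum_{x\in I}\Psi(f(x),t)\Big|\lesssim n\sqrt h .
\end{equation}

\medskip\noindent\textbf{Step 3: all monotone paths.}
Let $m:=\lceil h^{2/5}\rceil$. W.o.p., \eqref{eq:fixed} holds for all $I$ and all $t\in\{jt_*/m:0\le j\le m\}$. Given $\tau$, round it down to this grid. By Lemma~\ref{lem:free}(a) and $|\Psi(f,t)-\Psi(f,s)|\le|t-s|^{1/4}$, each summand in Proposition~\ref{prop:noise} changes by $\lesssim\sqrt h+(t_*/m)^{1/4}\lesssim h^{9/10}$. The rounded path is monotone, so $I$ splits into at most $m+1$ intervals on which it is constant. Applying \eqref{eq:fixed} on each of them gives a further error $\lesssim mn\sqrt h\lesssim nh^{9/10}$. \qed

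\section{Boundary Layer Estimate: Proof of Proposition~\ref{prop:layer}}\label{sect:layer}

We first show that many active marked particles force a quick step. This is the only probabilistic estimate that involves the rule.

\begin{lemma}\label{lem:pile}
W.o.p., every $x\le2n$ with $A(x)\ge2\lambda$ satisfies $T(x)-T(x-1)\le1$.
\end{lemma}

\begin{proof}
Fix $x\ge1$, and run the system until the step onto $x$ is completed. Let $k:=x+1-R\ge1$. For an active marked particle $i$, let $j_i\ge0$ be its distance from the site $R+1$. Consider
\[
\Pi:=k\prod_{i\text{ active and marked}}\Big(1+\min\{1,j_i/k\}\Big).
\]
In a step, $k$ decreases by one and each $j_i$ becomes $[j_i-1]_+$. Particles that are absorbed or newly marked contribute the factor $1$. No factor in the product increases, so a step multiplies $\Pi$ by at most $1-1/k$.

The jumps of a marked particle with $j_i\ge1$ give $\Pi$ a non-positive drift, by concavity. A marked particle with $j_i=0$ jumps right at rate $\frac12$, which multiplies $\Pi$ by $1+1/k$. It also triggers a step at rate $\frac12$. Its net contribution to the drift is again non-positive, and all other steps only decrease $\Pi$. Thus $\Pi$ is a non-negative supermartingale.

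Initially $\Pi=x+1$. At the end $\Pi=2^J$, where $J$ is the number of active marked particles beyond $x+1$. Hence $\Pr(J\ge\lambda)\le(x+1)2^{-\lambda}$. If $J<\lambda$ and $A(x)\ge2\lambda$, then at least $\lambda$ active particles sit at $x+1$ after the step onto $x$. Independently of each other and of the past, each makes its next jump to the left and within one time unit, with probability $\frac12(1-e^{-1})$. One such jump ensures $T(x)\le T(x-1)+1$.
\end{proof}

From now on we work on the events of Lemmas~\ref{lem:free} and~\ref{lem:pile}. The next lemma bounds the speed of the front from below, and hence the width of the layer from above.

\begin{lemma}\label{lem:width}
We have $T(n)\le t_*/2$. For $0\le x\le n$, $i\in\cM_x$ and $T(x-1)\le t\le T(x)$, we have $Z_i(t)\le x+w$. For such $x$ and $t$, moreover, $G(t,x)+\eta(t,x)\le2w$.
\end{lemma}

\begin{proof}
Let $s\le t_*-2\ell^2$ be an integer with $x:=R(s)\le n$. We claim that $R(s+2\ell^2)>x+\ell$. If not, the front takes at most $\ell+1$ values during $[s+\ell^2,s+2\ell^2]$, and holds one of them, $y$, for more than two units of time. So $R(t)=y$ at some integer $t$ in this interval, and $A(y)<2\lambda$ by Lemma~\ref{lem:pile}. Then \eqref{eq:mass} and Lemma~\ref{lem:free}(a) give $G(t,y)\le C\lambda^{5/4}h$. On the other hand, every particle with $Z_i(s)\le x$ is in $\cM_y$, so Lemma~\ref{lem:free}(e) gives $G(t,y)\ge\ell/C$. Since $\ell\ge\lambda^2h$, this contradiction proves the claim.

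Iterating from $s=0$ gives $T(n)\le2\ell n+2\ell^2\le t_*/2$. Iterating from $s=\lceil T(z-1)\rceil$ gives
\[
T(x)-T(z-1)\le2\ell(x-z)+3\ell^2,\qquad 0\le z\le x\le n .
\]
Let $i\in\cM_x$ be marked in the step onto $z\le x$, with $z=0$ for a phantom. Then $Z_i(T(z-1))\le z$. If $Z_i(t)>x$, the walk has visited $x$, and Lemma~\ref{lem:free}(d) yields
\[
Z_i(t)-x\le-(x-z)+C\lambda\sqrt{2\ell(x-z)+4\ell^2}\le C\lambda^2\ell\le w .
\]
Consequently $G(t,x)+\eta(t,x)$ is at most the number of free walks in $[x,x+w]$. This number is $w+1-D(t,x+w)+D(t,x-1)\le2w$.
\end{proof}

\begin{lemma}\label{lem:identity}
W.o.p., $\displaystyle\max_{0\le y\le n}\Big|T(y)-2\sum_{x=0}^yg_x\Big|\lesssim n^{1-a/8}h$.
\end{lemma}

\begin{proof}
Consider the first moment of the layer,
\[
S(t,x):=\sum_{i\in\cM_x}[Z_i(t)-x]_+ .
\]
Particles marked in the step onto $x+1$ contribute nothing to $S(T(x),x+1)$. Therefore
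\[
S(T(x),x+1)=S(T(x),x)-g_x .
\]
While the front rests at $x$, all free walks at $x$ are marked. The generator of the walk maps $z\mapsto[z-x]_+$ to $\frac12\ind_{\{z=x\}}$, so $S(t,x)$ has drift $\frac12\eta(t,x)$. As $S(0,0)=0$, summing over $x$ gives the exact identity
\begin{equation}\label{eq:identity}
\sum_{x=0}^yg_x+S(T(y),y+1)=\frac12\int_0^{T(y)}\eta(s,R(s))\,ds+M(T(y)).
\end{equation}
Here $M$ is a local martingale with jumps $\pm1$. Its predictable quadratic variation $\langle M\rangle$ grows at rate $G(s,R(s))+\frac12\eta(s,R(s))$.

By Lemma~\ref{lem:width}, $0\le S(T(y),y+1)\le S(T(y),y)\le2w^2\lesssim n^{1-a}h$. The same lemma gives $\langle M\rangle(T(n))\le v:=2wt_*$ w.o.p. For $|u|\le1$, the process $\exp(uM-u^2\langle M\rangle)$ is a supermartingale. Taking $u=\pm v^{-1/2}$ shows that, w.o.p.,
\begin{equation}\label{eq:mart}
\sup_{t\le T(n)}|M(t)|\le\lambda\sqrt v\lesssim h\sqrt n .
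\end{equation}

It remains to compare the integral in \eqref{eq:identity} with $T(y)$. By Lemma~\ref{lem:free}(b),
\begin{equation}\label{eq:early}
\int_0^{2t_1\wedge T(n)}\big(\eta(s,R(s))+1\big)\,ds\lesssim t_1+h\sqrt{t_1}\lesssim n^{1-a/2}h .
\end{equation}
After time $t_1$ we apply Lemma~\ref{lem:free}(c) on each interval during which the front is at rest. There are at most $n+1$ such intervals, of total length at most $t_*$. By concavity, the errors sum to at most
\[
Cn^{-a/4}t_*+C\lambda n(1+t_*/n)^{3/4}\lesssim n^{1-a/4}h+nh^{3/4}.
\]
Since $h^{-1/4}\le n^{-1/12}\le n^{-a/8}$, all errors are of the stated size.
\end{proof}

\begin{lemma}\label{lem:match}
For all $x\le n$ we have $g_x\ge[d_x]_+$. If also $T(x)\ge2t_1$, then $g_x-[d_x]_+\lesssim n^{-a/4}h$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:mass2} and $g_x\ge0$. For the second, let $x'$ be the largest site in $[0,x]$ with $A(x')<2\lambda$. It exists because $A(0)=0$. Set $z:=\max\{x',x-w\}$. By Lemma~\ref{lem:pile}, $T(x)-T(z)\le x-z\le w$. In particular $T(z)\ge t_1$.

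Consider a particle counted by $g_x$. Either it belongs to $\cM_z$ and has $Z_i(T(z))>x$, or its free walk is at most $x$ at some time in $[T(z),T(x)]$. In the second case the walk visits $x$ during that interval. By Lemma~\ref{lem:free}(d), it is then within $C\lambda\sqrt w$ of $x$ at time $T(z)$. By Lemma~\ref{lem:free}(b), there are at most $C\lambda^2\sqrt w$ such particles.

If $z=x-w$, Lemma~\ref{lem:width} shows that there are no particles of the first kind. Otherwise $z=x'$, and their number is at most $g_z\le d_z+2\lambda+1$, by \eqref{eq:mass2}. By \eqref{eq:grad}, the remark after it, and Lemma~\ref{lem:free}(a),
\[
|d_z-d_x|\le Cn^{-a/4}w+C\sqrt{\lambda w}.
\]
In both cases $g_x-[d_x]_+\lesssim n^{-a/4}h+\sqrt h$. Finally, $\sqrt h\le n^{-1/6}h\le n^{-a/4}h$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:layer}]
The sites $x\le n$ with $T(x)<2t_1$ form an initial interval. By \eqref{eq:identity}--\eqref{eq:early}, the sum of $g_x$ over this interval is $\lesssim n^{1-a/2}h$. With Lemma~\ref{lem:match}, this gives $\sum_{x=0}^n\big|g_x-[d_x]_+\big|\lesssim n^{1-a/4}h$. Now use Lemmas~\ref{lem:width} and~\ref{lem:identity}.
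\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sect:main}

The function $\Psi$ is non-decreasing in both variables and $1$-Lipschitz in the first. It is locally Lipschitz in $t>0$, uniformly in $f$, and
\begin{equation}\label{eq:psi}
[f]_+\le\Psi(f,t)\le[f]_++t^{1/4},\qquad \Psi(cf,c^4t)=c\,\Psi(f,t)\quad(c>0).
\end{equation}

\subsection{The limit points}\label{sect:limit}
We may assume $a\le\frac23$. Fix $K\in\Z_{>0}$ and $\e>0$. By Definition~\ref{def:ic}, there is an $L$ with $L^3>K\theta$ such that, for large $n$, $\ic_n$ is $(Kn,Lh_n)$-regular with probability at least $1-\e$. Condition on $\ic_n$ and apply Proposition~\ref{prop:key}, with $(Kn,Lh_n,a/2)$ in place of $(n,h,a)$. Put $\theta_n:=n/h_n^3$ and $\cF_n^\pm(\xi):=h_n^{-1}F_n^\pm(\lfloor n\xi\rfloor)$, and divide \eqref{eq:key} by $nh_n$.

By \eqref{eq:psi}, the upper bound gives
\[
\cT_n(K)\le2(K+1)\big(L+(\theta_n\cT_n(K))^{1/4}\big)+o(1).
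\]
So $\cT_n(K)$ is bounded by a constant. It follows that $\cT_n(0)=o(1)$ and, uniformly over $0\le\xi_1\le\xi_2\le K$,
\begin{equation}\label{eq:scaled}
2\int_{\xi_1}^{\xi_2}\Psi(\cF_n^-,\theta_n\cT_n)\,d\zeta-o(1)\le\cT_n(\xi_2)-\cT_n(\xi_1)\le2\int_{\xi_1}^{\xi_2}\Psi(\cF_n^+,\theta_n\cT_n)\,d\zeta+o(1).
\end{equation}
The integrands are bounded. Since $K$ and $\e$ are arbitrary, $\cT_n$ is tight with continuous limit points, and \eqref{eq:scaled} holds with errors tending to zero in probability.

Along a convergent subsequence, use Skorokhod's representation to make $(\cF_n,\cT_n)\to(\cF,\cT)$ almost surely. The functions $\cF_n^\pm$ are uniformly bounded on $[0,K]$. They converge to $\cF$ at each of its continuity points in $(0,K)$, because the windows defining $F^\pm$ have width $o(n)$. Dominated convergence in \eqref{eq:scaled} gives \eqref{eq:ode}. If the solution is almost surely unique, this determines the law of every limit point.

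\subsection{Uniqueness}
Case (a) is immediate from $\Psi(f,0)=[f]_+$, so let $\theta>0$. We use the following comparison.

\begin{lemma}\label{lem:ode}
Let $f_1\le f_2$ be locally bounded on $[u,\infty)$. Let $\cT_1,\cT_2\ge0$ be absolutely continuous, with $\cT_j'=2\Psi(f_j,\theta\cT_j)$ almost everywhere there. If $\cT_1(u)\le\cT_2(u)$ and $\cT_2(u)>0$, then $\cT_1\le\cT_2$ on $[u,\infty)$.
\end{lemma}

\begin{proof}
Where $\cT_1>\cT_2$, both exceed or equal $\cT_2(u)>0$. There $(\cT_1-\cT_2)'\le C(\cT_1-\cT_2)$ for a constant $C$. Apply Gronwall's inequality to $[\cT_1-\cT_2]_+$.
\end{proof}

In case (b), every solution is positive on $(0,\infty)$, by \eqref{eq:psi}. The function $U:=\cT^{3/4}$ satisfies $U'=\frac32\Psi(\cF U^{-1/3},\theta)$. Near the origin, where $\cF\ge0$, the right side is non-increasing in $U$. For two solutions, $|U_1-U_2|$ is thus non-increasing there, and it tends to $0$ at the origin. So the solutions agree near the origin, and then everywhere by Lemma~\ref{lem:ode}.

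For case (c), let $\mathcal U$ be the set of right-continuous functions $f$ with left limits for which \eqref{eq:ode} has more than one solution. By the Arzel\`a--Ascoli theorem it is a countable union of $J_1$-closed sets, so it is measurable. Write
\[
f_u:=f(u+\cdot)-f(u),\qquad f^{(\e)}:=\e^{-1/3}f(\e\,\cdot),\qquad \Phi(f):=\int_0^\infty(|f(\xi)|\wedge1)e^{-\xi}\,d\xi .
\]
We claim that, for each $f$ and Lebesgue almost every $u$,
\begin{equation}\label{eq:alt}
f_u\in\mathcal U\quad\Longrightarrow\quad\lim_{\e\to0}\Phi\big((f_u)^{(\e)}\big)=0 .
\end{equation}

Call $\cT$ a solution from $u$ if $\cT(u+\cdot)$ solves \eqref{eq:ode} for $f_u$. For positive rationals $q,r$, let $E_{q,r}$ be the set of continuity points $u<q$ of $f$ from which there are solutions with $\cT_1(q)<r<\cT_2(q)$. These sets cover all continuity points with $f_u\in\mathcal U$.

Suppose that $u<v$ lie in $E_{q,r}$ and $f(u)<f(v)$. Every solution from $u$ satisfies $\cT(v)\ge2\int_u^v[f-f(u)]_+>0$. By Lemma~\ref{lem:ode}, it dominates every solution from $v$ on $[v,\infty)$, which contradicts the definition of $E_{q,r}$. Hence $f$ is non-increasing on $E_{q,r}$, and agrees there with a bounded monotone function $\tilde f$ on $[0,q]$. Almost every point of $\{f=\tilde f\}$ is a density point of this set at which $\tilde f$ is differentiable. At such a point $(f_u)^{(\e)}\to0$ locally in measure. This proves \eqref{eq:alt}.

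By Fubini's theorem and stationarity of the increments, \eqref{eq:alt} holds almost surely for $f=\cF$ and $u=0$. By \eqref{eq:psi}, the set $\mathcal U$ is invariant under $f\mapsto f^{(\e)}$. Self-similarity now gives
\[
\Ex\big[\Phi(\cF);\cF\in\mathcal U\big]=\Ex\big[\Phi(\cF^{(\e)});\cF\in\mathcal U\big]\longrightarrow0\qquad\text{as }\e\to0 .
\]
Since $\Phi(\cF)>0$ almost surely, $\Pr(\cF\in\mathcal U)=0$. This completes the proof of Theorem~\ref{thm:main}. \qed

\begin{proof}[Proof of Corollary~\ref{cor:iid}]
By Donsker's theorem, Theorem~\ref{thm:main}(a) applies with $h_n=\sqrt n$ and $\cF=\sigma B$. The limit $\cT$ is almost surely unbounded and positive on $(0,\infty)$. On a Skorokhod representation, the inverses $n^{-1}R(n^{3/2}t)$ therefore converge to $\mathcal R(t)$ at $t=0$ and at each continuity point of $\mathcal R$. By self-similarity, a given $t_0>0$ is almost surely such a point. For monotone functions, convergence on a dense set containing both endpoints implies $M_1$-convergence \cite[Corollary~12.5.1]{Whitt}. Monotonicity also lets us replace $n^{3/2}$ by a real parameter $s$.
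\end{proof}

\section{Proof of Theorems~\ref{thm:small} and~\ref{thm:array}}\label{sect:small}

\subsection{The two alternatives}\label{sect:dich}
Condition on an initial configuration with $F(x)=o(x^{1/3})$. It is $(n,n^{1/3})$-regular for all large $n$. By the Borel--Cantelli lemma, \eqref{eq:key} almost surely holds for all large $n$, with $h=n^{1/3}$ and $a=\frac23$. The argument of Section~\ref{sect:limit} then applies pathwise. Almost surely, every subsequence of $n^{-4/3}T(\lfloor n\,\cdot\rfloor)$ has a further subsequence converging locally uniformly to one of the functions \eqref{eq:delay}.

Set $u(n):=c_*T(n)^{3/4}/n$. The form of the limits shows that $\limsup u\le1$. It also shows that, for each $\e>0$,
\begin{equation}\label{eq:contract}
1-u(n')=\frac n{n'}\big(1-u(n)\big)+o(1)\qquad\text{as }n\to\infty,
\end{equation}
uniformly over $n\le n'\le2n$ with $u(n)\ge\e$.

If $\limsup u>0$, choose $0<\e<\min\{\frac13,\limsup u\}$ and a large $n$ with $u(n)\ge\e$. By \eqref{eq:contract} and induction, $u(2^kn)\ge\e$ for all $k$. Then \eqref{eq:contract} gives first $u(2^kn)\to1$, and next $u\to1$. Thus $u$ tends to $1$ or to $0$. Equivalently, $t^{-3/4}R(t)$ tends to $c_*$ or to $\infty$. To select the first alternative, it now suffices to prove $R(t)=O(t^{3/4})$.

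\subsection{A reference front}
Let $\omega:\Z_{\ge0}\to\Z_{\ge0}$ be non-decreasing, with $\omega(i)=o(i^{1/3})$. For an integer $m$, define
\[
z_i^*:=i-\omega(i)+m\ind_{\{i\le2m^3\}},\qquad i\ge1 .
\]

\begin{lemma}\label{lem:ref}
For $m\ge m_0(\omega)$ all $z_i^*$ are positive, and the frictionless front $R^*$ with particles started at these sites satisfies
\begin{equation}\label{eq:ref}
R^*(t)\le m^3+16\,t^{3/4}\qquad\text{for all }t\ge0,
\end{equation}
with probability at least $1-2m^{-6}$.
\end{lemma}

\begin{proof}
For large $m$ we have $i/2\le z_i^*\le i+m$ for all $i$, and $z_i^*\ge i+m/2$ for $i\le2m^3$. The deficit of this configuration therefore satisfies
\[
-\omega(2x)\le F(x)\le m\quad\text{for all }x\ge0,\qquad F(x)\ge m/2\quad\text{for }m\le x\le m^3 .
\]
So the configuration is $(n,n^{1/3})$-regular for every $n\ge m^3$. With probability at least $1-2m^{-6}$, \eqref{eq:key} holds at all scales $n_k:=2^km^3$, with $h=n_k^{1/3}$ and $a=\frac23$.

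We claim that then $T(n_k)\ge n_k^{4/3}/16$ for all $k$. For $k=0$, use $\Psi(F^-(x),T(x))\ge m/2$ for $n_0/4<x\le3n_0/4$. If the claim holds at $n/2=n_{k-1}$, then \eqref{eq:key} with $x_1=n/2$ and $x_2=n$ gives
\[
T(n)\ge n\Big(\Psi\big(0,\tfrac1{16}(n/2)^{4/3}\big)-\omega(4n)\Big)-n^{4/3-b}.
\]
The value of $\Psi$ here is $\frac12(2\pi)^{-1/2}\pi^{-1/4}(n/2)^{1/3}>n^{1/3}/10$. This proves the claim for large $m$.

Given $t$, take the least $k$ with $n_k^{4/3}>16t$. Then $R^*(t)\le n_k$, and either $k=0$ or $n_k\le16t^{3/4}$.
\end{proof}

Label the real particles so that their initial sites satisfy $z_1\le z_2\le\cdots$. Call a site $x\ge0$ \textbf{admissible} if $F(x+y)-F(x)\ge-\omega(y)$ for all $y\ge0$. If the $i$-th particle to the right of such a site is at $x+y$, then $i\le y+\omega(y)$, which implies $y\ge i-\omega(i)$. Since $(0,x]$ contains $x-F(x)$ particles, we obtain
\begin{equation}\label{eq:adm}
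z_{x-F(x)+i}\ge x+i-\omega(i)\qquad\text{for admissible $x$ and all }i\ge1 .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:small}}
We keep $\ic$ fixed. Call a label $k\ge0$ \textbf{good} if $z_{k+i}\ge k+i-\omega(i)$ for all $i\ge1$. Fix $m\ge m_0(\omega)\vee2$ and $0<\e\le1/(16m^3)$.

For a good $k$, let $Z_i^*$ start at $z_i^*$ and use the increments of $Z_{k+i}$, except that for $i\le2m^3$ it stands still during $[0,\e]$. The $Z_i^*$ have the law of independent walks conditioned on an event of probability at least $\frac78$. So the event $E_k'$ that their frictionless front $R^*$ satisfies \eqref{eq:ref} has probability at least $\frac34$.

Let $E_k''$ be the event that each of $Z_{k+1},\dots,Z_{k+2m^3}$ makes exactly $m$ jumps during $[0,\e]$, all to the right. It is independent of the $Z_i^*$, and its probability $q>0$ does not depend on $k$. On $E_k:=E_k'\cap E_k''$ we have $Z_{k+i}(t)\ge k+Z_i^*(t)$ for all $i\ge1$ and $t\ge\e$.

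Let $H_\e$ be the event that no real particle's free walk visits $0$ by time $\e$. Then $\Pr(H_\e)\to1$ as $\e\to0$. On $E_k\cap H_\e$, set $Q:=(k+R^*)\ind_{[\e,\infty)}$. Then $N^Q=0$ before time $\e$. Afterwards $N^Q\le k+R^*=Q$, by the second part of Lemma~\ref{lem:compare} for the walks $Z_i^*$. The first part of that lemma gives
\begin{equation}\label{eq:ignite}
R(t)=O(t^{3/4})\qquad\text{on }E_k\cap H_\e .
\end{equation}

(a) The label $0$ is good for a suitable $\omega$, by \eqref{eq:adm} with $x=0$. Choose $\e$ with $\Pr(H_\e)\ge\frac34$. With probability at least $\frac12$, the event $E_0'$ occurs and no walk with label above $2m^3$ visits $0$ by time $\e$. This joint event is independent of $E_0''$. Hence $\Pr(E_0\cap H_\e)\ge q/2>0$. Together with Section~\ref{sect:dich}, this proves (a).

(b) Suppose that there are infinitely many good labels. Then infinitely many of the $E_k$ occur with probability at least $3q/4$. As $E_k$ depends only on the walks with labels above $k$, this probability is $1$ by Kolmogorov's zero--one law. Letting $\e\to0$ in \eqref{eq:ignite}, we get $R(t)=O(t^{3/4})$ almost surely.

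If $F\ge-K$, then $z_i\ge i-K$, so every label is good for $\omega\equiv K$.

Now let $\ic$ be stationary. Given $\delta>0$, Egorov's theorem provides a deterministic $\omega$ for which the site $0$ is admissible with probability at least $1-\delta$. We use the standard argument for the recurrence of cocycles; compare \cite{Atk}. Call an admissible site \emph{last} if no larger admissible site has the same value of $F$. Distinct last sites have distinct values of $F$, so only $o(n)$ of them lie in $[0,n]$. By stationarity, every site is last with the same probability, which must therefore be zero. Hence, almost surely on the event that $0$ is admissible, there are infinitely many admissible $k$ with $F(k)=0$. Each such $k$ is a good label, by \eqref{eq:adm}. Letting $\delta\to0$ completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:array}}
By \eqref{eq:DT} we have $\sup_{n,x}\Ex\ic_n(x)<\infty$, and the initial conditions have amplitude $n^{1/3}$ and profile $0$. Theorem~\ref{thm:main} gives tightness and the form \eqref{eq:delay}. It remains to bound $\xi_0$.

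Fix $\xi>0$ and $\gamma'\in(\gamma,\frac13)$. Let $x:=\lfloor n\xi\rfloor$ and $\omega(y):=\lceil Ky^{\gamma'}\rceil$. By \eqref{eq:DT}, the site $x$ fails to be admissible with probability at most
\[
\delta_K:=C_*\sum_{y\ge1}\exp\big(-(Ky^{\gamma'-\gamma})^{a_*}\big),
\]
and $\delta_K\to0$ as $K\to\infty$.

Let $m\ge m_0(\omega)$. Suppose that $x$ is admissible and $F_n(x)\ge m$, and put $j:=x-F_n(x)\le x-m$. By \eqref{eq:adm}, $z_{j+i}\ge x-m+z_i^*$. Drive the reference system by the increments of the walks $Z_{j+i}$, and set $Q:=x-m+R^*$. Then $N^Q\le j+R^*\le Q$. Lemmas~\ref{lem:compare} and~\ref{lem:ref} give
\[
\Pr\big(F_n(x)\ge m,\ \text{and } R(t)>x+m^3+16t^{3/4}\text{ for some }t\big)\le\delta_K+2m^{-6}.
\]
Let $n\to\infty$ along the subsequence, then $m\to\infty$, and then $K\to\infty$. Since $\gamma>0$, we find that almost surely on $\{\cF(\xi)>0\}$, we have $\cT(\xi')\ge((\xi'-\xi)/16)^{4/3}$ for all $\xi'>\xi$. This forces $\xi_0\le\xi$. Taking $\xi$ rational proves the bound on $\xi_0$, and the last assertion follows by inversion. \qed

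\appendix
\section{Proof of Proposition~\ref{prop:sharp}}

(a) Let $\cT_1,\cT_2$ be solutions with $\cT_1(q)<\cT_2(q)$ for some $q$. Set
\[
\varphi_k(\xi):=\min\Big\{k^{-1},\ \xi^{1/4}+2\max_{[0,\xi]}|f|\Big\},
\]
and let $\cT^\pm$ be any solutions of \eqref{eq:ode} for $f\pm\varphi_k$. We claim that $\cT^+\ge\cT_2$ and $\cT^-\le\cT_1$.

Near the origin $\cT_2(\xi)\le\xi$, so that $\Psi(f,\cT_2)\le|f|+\xi^{1/4}\le f+\varphi_k$ there. Thus $\cT^+\ge\cT_2$ and $\cT^+>0$ on some $(0,\delta]$. Lemma~\ref{lem:ode} extends the inequality to all $\xi$.

Next suppose that $\cT_1=0$ on $[0,\xi_1]$, where $\xi_1\ge0$. Then $f\le0$ on that interval. So $f-\varphi_k\le-c\,\xi^{1/4}$ on $[0,\xi_1+\delta]$, for some $c,\delta>0$. For $u>0$, the bound $[y-u]_+\le[y]_+^4/u^3$ gives $\Psi(-u,t)\le t/u^3$. Hence $(\cT^-)'\le2c^{-3}\xi^{-3/4}\cT^-$ on $(0,\xi_1+\delta]$, and Gronwall's inequality gives $\cT^-=0$ there. If $\cT_1\equiv0$, the claim follows. Otherwise take $\xi_1$ maximal and apply Lemma~\ref{lem:ode} from $\xi_1+\delta$.

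Every continuous function vanishing at $0$ is the profile of deterministic initial conditions of amplitude $n^{1/3}$. Indeed, approximate it locally uniformly by functions $f_n$ with $f_n(0)=0$ and Lipschitz constant at most $\frac12n^{2/3}$, and take $F_n(x)=\lfloor n^{1/3}f_n(x/n)\rfloor$. Apply Theorem~\ref{thm:main} to the profiles $f\pm\varphi_k$, and let $k=k(n)\to\infty$ sufficiently slowly. This yields two sequences of initial conditions with profile $f$. Along one, $\cT_n(q)\ge\cT_2(q)-o(1)$ with probability tending to one. Along the other, $\cT_n(q)\le\cT_1(q)+o(1)$ with probability tending to one. Alternating between them gives the required sequence.

(b) Let $H_x$ be the event that more than $x$ real particles have $Z_i(1)\le x$. Each $H_x$ has positive probability and is decreasing in the independent variables $Z_i(1)$. If $H_x$ fails, at least $\lfloor x^\gamma\rfloor$ of the particles starting in $(0,x]$ are beyond $x$ at time $1$. The number of such particles is a sum of independent indicators with bounded mean, so $\Pr(H_x^c)\le Ce^{-x^\gamma}$. By Harris' inequality, decreasing events in a product space are positively correlated. Hence
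\[
\Pr\Big(\bigcap_{x\ge0}H_x\Big)\ge\prod_{x\ge0}\Pr(H_x)>0 .
\]
On this intersection, a finite value of $R(1)$ would give $N^R(1)>R(1)$, contradicting Lemma~\ref{lem:compare}. \qed

\end{document}
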